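\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{witt}[defn]{Witt complexes}
\newtheorem{resi}[defn]{The residue}
\newtheorem{ops}[defn]{Operations on chains}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thmwn}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{defn}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\W}{\mathbb W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\Th}{\mathrm{TH}}
\newcommand{\sK}{\mathcal K}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
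\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Additive Chow Groups in mixed Characteristic]{Additive Chow Groups\\ and the big De Rham-Witt Complex\\ in mixed Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"ulling identified the additive higher Chow groups of zero cycles over a field with big de Rham-Witt forms. Krishna and Park extended this to regular semi-local algebras essentially of finite type over a field. We remove the ground field. For every regular ring $A$ we construct a map
\[\vartheta:\W_m\Omega^{n-1}_A\longrightarrow\Th^n(A,n;m),\]
and we prove that it is an isomorphism if each local ring of $A$ contains a field or is geometrically regular over a discrete valuation ring. This covers $\Z$, all smooth algebras over Dedekind domains and all unramified regular rings. The prime $2$ is included.
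\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By Nesterenko-Suslin and Totaro (\cite{NS}, \cite{To}), the Milnor $K$-groups of a field are higher Chow groups of zero cycles. Bloch and Esnault \cite{BE} found an additive counterpart, in which K\"ahler differentials replace Milnor $K$-theory. We recall the groups in the generality needed here (cf.\ \cite{KL}, \cite{BS}, \cite{KP21}).

Let $A$ be a regular noetherian ring and put
\[X_n=\G_{m,A}\times(\P^1\setminus\{1\})^n,\quad\text{with coordinates }(t,y_1,\dots,y_n).\]
A \emph{face} is obtained by setting some of the $y_i$, possibly none, equal to $0$ or $\infty$. An integral closed subscheme $Z\subset X_n$ is \emph{admissible} if it satisfies two conditions.
\begin{enumerate}
\item[(a)] (\emph{Good position}) $Z$ meets all faces properly.
\item[(b)] (\emph{Modulus}) On the normalization of the closure of $Z$ in $\A^1_A\times(\P^1)^n$ one has $(m+1)\{t=0\}\le\sum_i\{y_i=1\}$.
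\end{enumerate}
A \emph{chain} is an integral combination of admissible subschemes. Let $c^q(A,n;m)$ be the group of chains of codimension $q$ on $X_n$, modulo the degenerate ones, i.e.\ modulo pull-backs along the projections $X_n\to X_{n-1}$. With $\partial=\sum_i(-1)^i(\partial_i^0-\partial_i^\infty)$ one sets
\[\Th^q(A,n;m)=H_{n-1}\bigl(c^q(A,\bullet;m)\bigr).\]

R\"ulling \cite{Ru} proved $\Th^n(k,n;m)\cong\W_m\Omega^{n-1}_k$ for fields of characteristic $\ne2$, and added characteristic $2$ in the appendix of \cite{KP21}. Krishna and Park \cite[Theorem 1.1]{KP21} obtained the same isomorphism for regular semi-local algebras essentially of finite type over a field. The big de Rham-Witt complex, in Hesselholt's corrected form \cite{He}, exists for all rings. So one may ask whether cycles still compute it when there is no ground field.

We call a regular ring \emph{locally ind-smooth} if each of its local rings contains a field, or is flat with geometrically regular fibres over a discrete valuation ring. The name refers to Popescu's theorem \cite{Po}. Examples are all regular rings containing a field, all smooth algebras over Dedekind domains, and all regular local rings of residue characteristic $p$ with $p\notin\fm^2$.

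\begin{thmwn}
Let $A$ be a regular ring and $n,m\ge1$.
\begin{enumerate}
\item There is a unique family of $\W_m(A)$-linear maps
\[\vartheta:\W_m\Omega^{n-1}_A\longrightarrow\Th^n(A,n;m)\]
which sends $1$ to $\{t=1\}$ and commutes with differential, Frobenius, Verschiebung and restriction.
\item If $A$ is locally ind-smooth, then $\vartheta$ is bijective and $\Th^q(A,n;m)=0$ for $q>n$.
\end{enumerate}
\end{thmwn}

For example $\Th^2(\Z,2;m)\cong\bigoplus_{r\le m}\Z/r$. We do not decide whether (ii) holds for the remaining regular rings; see remark \ref{open}.

Two difficulties are new in mixed characteristic. First, $\W_m\Omega_A$ has torsion which dies over the function field, so injectivity does not follow from the field case as it does in \cite{KP21}. Second, a cycle can have components in the special fibre, and no translation moves them out of it.

In section 2 we collect what we need about the de Rham-Witt complex. In section 3 we prove \'etale base change for all additive Chow groups, and a moving lemma on the affine line. Section 4 deals with the first difficulty by a residue map with finite coefficients. It rests on the Gersten resolution of L\"uders and Morrow \cite{LM}. Section 5 deals with the second by placing each curve on a suitable arithmetic surface, and proves the theorem for discrete valuation rings. Section 6 deduces the general case. We use R\"ulling's theorem for fields, but not the theorem of Krishna and Park.

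\section{The big de Rham-Witt Complex}

We recall Hesselholt's definition and describe the complex of a Laurent polynomial ring. This gives a residue map. We identify $\W_m(A)$ with $(1+TA[[T]])^\times/(1+T^{m+1}A[[T]])^\times$, so that $V_j[a]=1-aT^j$ and $\W_0(A)=0$.

\begin{witt}\label{witt}
A Witt complex over $A$ \cite[Definition 4.1]{He} assigns to truncation sets $S$ anticommutative graded rings $E_S$, turning unions into limits. It has a ring map $\lambda:\W_S(A)\to E^0_S$ and operators $d$, $F_r$, $V_r$. With $\eta=\dlog[-1]$ the axioms are:
\begin{enumerate}
\item $d$ is a graded derivation and $ddx=\eta\,dx$.
\item $F_1=V_1=\mathrm{id}$, $F_rF_j=F_{rj}$, $V_rV_j=V_{rj}$, $F_rV_r=r$, and $F_rV_j=V_jF_r$ if $(r,j)=1$. Also $\lambda$ commutes with $F_r$ and $V_r$.
\item $F_r$ is a ring map and $xV_r(y)=V_r(F_r(x)y)$.
\item $F_rdV_rx=dx+(r-1)\eta x$.
\item $F_rd[a]=[a]^{r-1}d[a]$.
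\end{enumerate}
They imply $V_rd=rdV_r$ and $dF_r=rF_rd$. The initial Witt complex is $\W_S\Omega_A$. It has the following properties.
\begin{enumerate}
\item[(W1)] $\W_1\Omega_A=\Omega_{A/\Z}$, and $\W_m\Omega_A$ is generated from $1$ by $d$ and multiplication with Witt vectors \cite[Theorem B, \S4]{He}. By the universal property it commutes with filtered colimits, and $\W_m\Omega_{A/I}$ is its quotient by the ideal generated by $\W_m(I)$ and $d\W_m(I)$.
\item[(W2)] If $A\to B$ is \'etale (and faithfully flat), so is $\W_m(A)\to\W_m(B)$. Base change along this map takes $\W_m(C)$ to $\W_m(B\otimes_AC)$ and $\W_m\Omega_A$ to $\W_m\Omega_B$ (\cite{vdK}, \cite{Bo}, \cite[Theorem C]{He}). Moreover $\W_m(A_f)=\W_m(A)[1/[f]]$.
\item[(W3)] $\W_m\Omega^1_\Z=\bigoplus_{r\le m}\Z/r\cdot dV_r(1)$, and $\W_m\Omega^n_\Z=0$ for $n\ge2$ \cite[\S6]{He}.
\end{enumerate}
\end{witt}

\begin{lem}\label{restricted}
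\begin{enumerate}
\item Let $(E_m)_{m\ge0}$ be a projective system with $E_0=0$ and with compatible maps $\lambda$, $d$, $F_r:E_{rm+r-1}\to E_m$ and $V_r:E_m\to E_{rm+r-1}$ satisfying the axioms above. Then there is a map $\W_\bullet\Omega_A\to E_\bullet$ respecting all structures.
\item For $S\subset\{1,\dots,m\}$ the kernel of $\W_m\Omega_A\to\W_S\Omega_A$ is the sum of the images of $V_r$ and $dV_r$, $r\notin S$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $E=\varprojlim E_m$. For $S$ finite let $I_S$ be the closure of $\sum_{r\notin S}(V_rE+dV_rE)$. This is an ideal stable under $d$. The formula for $F_rdV_j$ in \cite[Lemma 4.3]{He} gives $F_rI_S\subset I_{S/r}$, and clearly $V_rI_{S/r}\subset I_S$. So the rings $E/I_S$ define a Witt complex. Since $E_0=0$, the ideal $I_{\{1,\dots,m\}}$ dies in $E_m$. This proves (i).

For $E_m=\W_m\Omega_A$ we obtain maps $\W_S\Omega_A\to E_m/\mathrm{im}(I_S)\to\W_S\Omega_A$ whose composite is the identity. The first is onto by (W1), which gives (ii).
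\end{proof}

\begin{lem}\label{weights}
Let $A$ be a $\Z_{(p)}$-algebra.
\begin{enumerate}
\item The ring $\W_m\Omega_{A[t,1/t]}$ is naturally graded by weights $i/j$ with $i\in\Z$, $1\le j\le m$. Here $[t]$ has weight $1$, $d$ preserves weights, $F_r$ multiplies them by $r$ and $V_r$ divides them by $r$. The part of weight $0$ is $\W_m\Omega_A\oplus\dlog[t]\cdot\W_m\Omega_A$.
\item $\W_m\Omega_{A[t]}$ maps isomorphically onto the sum of $\W_m\Omega_A$ and the parts of positive weight.
\item $\W_\bullet\Omega_{A[t]}$ is generated from $1$ and $[t]$ by $d$, $F_r$, $V_r$, restriction and multiplication with $\W_\bullet(A)$.
\item If $f\in A[t]$ is monic, then $[f]$ is not a zero divisor in $\W_m\Omega_{A[t]}$.
\end{enumerate}
\end{lem}
\begin{proof}
The maps $F_e$ with $e\le m$ prime to $p$, followed by restriction, decompose $\W_m\Omega$ into $p$-typical complexes $W_\nu\Omega$. By lemma \ref{restricted} (ii), the inverse is given by the maps $e^{-1}\epsilon_eV_e$, where the $\epsilon_e\in\W_m(\Z_{(p)})$ are the usual idempotents (cf.\ \cite{Ru}).

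By \cite[Theorem B]{HM} for odd $p$ and \cite{Co} for $p=2$, every element of $W_\nu\Omega_{A[t]}$ is uniquely a sum of terms
\[a[t]^i\ (i\ge0),\quad a[t]^{i-1}d[t]\ (i\ge1),\quad V^s(a[t]^i),\quad dV^s(a[t]^i).\]
In the first two types $a\in W_\nu\Omega_A$. In the last two $0<s<\nu$, $a\in W_{\nu-s}\Omega_A$, and $i\ge1$ is prime to $p$. This gives (iii). Give these terms the weights $i$ and $i/p^s$, respectively. By the axioms, products and operators treat weights as claimed. For $k=i+p^s$ we have
\[[t]\,dV^s(a[t]^i)=\tfrac ik\,dV^s(a[t]^k)+\tfrac1k\,V^s(da\,[t]^k).\]
Hence multiplication by $[t]$ is bijective from weight $w$ to weight $w+1$ for every $w>0$. Inverting $[t]$, and dividing the weights in the $e$-th factor by $e$, gives (i) and (ii).

Finally $[f]$ is the sum of $[t]^{\deg f}$ and terms of lower weight, which gives (iv).
\end{proof}

\begin{resi}\label{res}
Let $A$ be a $\Z_{(p)}$-algebra and $C$ an ind-\'etale $A[t]$-algebra with $C/tC=A$. Then
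\[\W_m\Omega_{C[1/t]}/\W_m\Omega_C=\W_m\Omega_{A[t,1/t]}/\W_m\Omega_{A[t]}.\]
This follows from (W2), because each element on the right is killed by $\W_m(t^kA[t])$ for some $k$. Taking the coefficient of $\dlog[t]$ in weight $0$ defines
\[\Res:\W_m\Omega^{n+1}_{C[1/t]}\longrightarrow\W_m\Omega^n_A.\]
This map is natural and right $\W_m\Omega_A$-linear. It commutes with $F_r$, anticommutes with $d$, and does not change if $t$ is multiplied by a unit of $A$. We have
\begin{equation}\label{resformula}
\Res\bigl([t]^{-1}\dlog[1-at^j]\bigr)=-V_j[a].
\end{equation}
Indeed, over $\Z_{(p)}[a]$ the $i$-th ghost component of either side is $-ja^{i/j}$ if $j\mid i$, and $0$ otherwise.
\end{resi}

For odd $p$ the next lemma is known, see \cite[Appendix B]{GH}.

\begin{lem}\label{steinberg}
For a unit $x$ of a $\Z_{(p)}$-algebra we have $\dlog[x]\dlog[-x]=0$ and $d\dlog[x]=0$. If $1-x$ is also a unit, then $\dlog[x]\dlog[1-x]=0$.
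\end{lem}
\begin{proof}
Since $2\eta=0$, we have $d([x]d[x])=dF_2d[x]=2F_2dd[x]=0$. Hence $\dlog[x]\dlog[x]=\eta\dlog[x]$, which gives the first two formulas.

Consider $\beta(x)=\dlog[x]\dlog[1-x]$ on $\P^1_{\Z_{(p)}}\setminus\{0,1,\infty\}$. The form $d[1-x]$ has only positive weights, so $\beta$ extends over $x=0$ by lemma \ref{weights} (ii). Since $\beta(x)=-\beta(1-x)=-\beta(1/x)$, it extends to $\P^1$. By the same lemma it lies in $\W_m\Omega^2_{\Z_{(p)}}$, and this group is zero.
\end{proof}

\begin{lem}\label{torsion}
If $O$ is a complete discrete valuation ring of mixed characteristic, then the torsion of $\W_m\Omega^n_O$ has finite exponent.
\end{lem}
\begin{proof}
Write $O=C[\pi]/(E)$ with $C$ a Cohen ring and $E$ an Eisenstein polynomial. As $C$ is ind-smooth over $\Z_{(p)}$, the module $L=(\Omega^1_C\otimes_CO)\oplus O\,d\pi$ is flat. We have $\Omega^n_O=\bigwedge^nL/(dE\wedge\bigwedge^{n-1}L)$. If $\omega\in\bigwedge^nL$ represents a torsion class, then $dE\wedge\omega=0$. Contracting with $\partial/\partial\pi$ shows that $E'(\pi)$ kills this class. This settles $m=1$.

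By induction it remains to treat torsion elements $\omega$ of $V_m\Omega^n_O+dV_m\Omega^{n-1}_O$. For these $m\omega=V_m\alpha$, and $\alpha\in\Omega^n_O$ is torsion because $F_mV_m=m$.
\end{proof}

\section{Additive cubical Chow groups over a ring}

In this section rings are noetherian and Cohen-Macaulay, and $m\ge0$. The definitions of the introduction apply unchanged. We write $H(A)$ for any one of the groups $\Th^q(A,n;m)$, and
\[T^n_m(A)=\Th^{n+1}(A,n+1;m).\]
A \emph{cycle} is a chain whose boundary is degenerate. We use the notation
\[N=m+1,\quad s=\frac1t,\quad z_i=\frac1{1-y_i},\quad z_I=\prod_{i\in I}z_i.\]
So $X_n=\Spec A[s,1/s,z_1,\dots,z_n]$, with faces $z_i=0,1$. For a non-archimedean valuation of any rank put $\|z\|=\prod_i\max(1,|z_i|)$.

\begin{lem}\label{modulus}
The modulus condition for $Z$ is equivalent to each of the following.
\begin{enumerate}
\item Every point of $Z$ in a valued field with $|A|\le1$ satisfies $|s|^N\le\|z\|$.
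\item $Z\subset\{F=0\}$, where $F$ is a polynomial in the $t^Nz_I$, $I\subset\{1,\dots,n\}$, with coefficients in $A$ and constant term $1$.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly (ii) implies (i), and (i) implies the modulus condition. By normality, the modulus condition gives the inequality in (i) for all valuations of the function field of $Z$. If (ii) fails, the $t^Nz_I$ generate a proper ideal in the image of $A[t^Nz_I]_I$ in that field. Then some valuation has $|A|\le1$ and $|t^Nz_I|<1$ for all $I$, against the inequality.
\end{proof}

\begin{ops}\label{ops}
The following operations go back to \cite{Ru}, \cite{KL} and \cite{KP16}. They preserve admissibility by lemma \ref{modulus}.

There are flat pull-backs and finite flat push-forwards in $A$. The Frobenius $F_r$ is the push-forward along $t\mapsto t^r$, from modulus $rN$ to modulus $N$. The Verschiebung $V_r$ is the pull-back along the same map, from $N$ to $rN$. The differential $d$ inserts $s$ as a new first coordinate $y$, discarding the locus $s=1$.

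For $a\in A$ let $[a]Z$ be the preimage of $Z$ under $t\mapsto at$ over $A_a$. It is closed in $X_n$, because $a$ is invertible on $\{F(at,z)=0\}$. For $g\in1+TA[T]$ of degree $\le r$, let $\phi$ be given by $A\to A[\sigma]/(\sigma^rg(1/\sigma))$ and put $g\cdot Z=\phi_*[\sigma]\phi^*Z$. At a geometric generic point of $Z$, where $g=\prod(1-\sigma_iT)$, this replaces $s$ by the nonzero values $\sigma_is$. Hence sums and products of Witt vectors act as sums and composites. For the same reason $\phi_*(g\cdot\phi^*Z)=\Nm(g)\cdot Z$ for every finite flat $\phi$.

The operators $g$, $d$, $F_r$, $V_r$ commute with flat pull-back, with finite flat push-forward and, up to sign, with $\partial$.

Let $B$ be finite flat over $A$, $s\in B$ and $y_i\in B[1/s]^\times$. The \emph{symbol} $[s;y_1,\dots,y_n]_B$ is the push-forward to $X_n$ of the fundamental cycle of $\Spec B[1/(s\prod(1-y_i))]$. It meets no proper face. We write $1$ for $[1]_A$. The four operators take symbols to symbols; for instance
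\[d[s;y]_B=[s;s,y]_B,\quad F_r[s;y]_B=[s^r;y]_B,\quad V_r[s;y]_B=[\sigma;y]_{B[\sigma]/(\sigma^r-s)}.\]
\end{ops}

\begin{prop}\label{etale}
The action above makes $H(A)$ a $\W_m(A)$-module. If $B$ is a noetherian ind-\'etale $A$-algebra, then
\[\W_m(B)\otimes_{\W_m(A)}H(A)\stackrel{\simeq}{\longrightarrow}H(B).\]
\end{prop}
\begin{proof}
Let $g_0\equiv g_1$ mod $T^N$. The inverse roots $\sigma$ of $g=g_0+z_0(g_1-g_0)$ satisfy $|\sigma|^N\le\max(1,|z_0|)$. Apply $g$ over $A[z_0]$ and regard $z_0$ as a new cubical coordinate. This is a chain homotopy between $g_0$ and $g_1$, so the action factors through $\W_m(A)$.

The operator $[f]$ kills chains supported over $f=0$. If $Z$ is a chain over $A_f$, then $[f]^kZ$ is closed and admissible over $A$ for large $k$, by lemma \ref{modulus} (ii). So $H(A_f)=H(A)[1/[f]]$.

Chains descend along filtered colimits with flat transition maps. Thus we may assume that $B=C_f$ is standard \'etale, with $\phi:A\to C$ finite free. Then $B\otimes_AC=B\times C'$. Let
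\[e=\sum a_i\otimes b_i\in\W_m(B)\otimes_{\W_m(A)}\W_m(C)=\W_m(B\otimes_AC)\]
be the idempotent of the first factor. We have $(w\otimes1)e=(1\otimes w)e$ for $w\in\W_m(C)$. Hence
\[\psi:H(C)\to\W_m(B)\otimes_{\W_m(A)}H(A),\quad\alpha\mapsto\sum a_i\otimes\phi_*(b_i\alpha)\]
is $\W_m(C)$-linear and extends to $H(B)$. By flat base change, the image of $\psi(\alpha)$ in $H(B)$ is the push-forward of $e\cdot\alpha_{B\otimes C}$, which is $\alpha_B$. On the other hand $\psi(\phi^*\beta)=\Nm(e)\otimes\beta=1\otimes\beta$. So $\psi$ is the desired inverse.
\end{proof}

Let $Z$ be a chain over $R[u]$ and $R'$ a flat $R$-algebra. We call a monic $P\in R'[u]$ \emph{transversal} to $Z$ if it vanishes on no component of the intersection of $|Z_{R'}|$ with a face. In this case let $Z(P)$ be the push-forward of $Z_{R'}\cdot\Div P$ to a chain over $R'$.

\begin{lem}\label{reciprocity}
For each cycle $Z$ over $R[u]$ there is an $e\ge1$ with the following property. If $P_0,P_1\in R'[u]$ are monic and transversal to $Z$, and $\deg(P_1-P_0)\le\deg P_0-e$, then $Z(P_0)=Z(P_1)$ in $H(R')$.
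\end{lem}
\begin{proof}
Let $e$ bound the $u$-degrees of the polynomials $F$ of lemma \ref{modulus} for the components of $Z$. Valued points of $Z$ with $|R|\le1$ then satisfy $|s|^N\le\max(1,|u|)^e\|z\|$. The roots of $P=P_0+z_0(P_1-P_0)$ satisfy $|u|^e\le\max(1,|z_0|)$ if $|R'|\le1$. So $Z(P)$, with $z_0$ as a cubical coordinate, is admissible over $R'$. Its boundary is $\pm(Z(P_1)-Z(P_0))$.
\end{proof}

The next argument follows Voevodsky's proof of injectivity by finite correspondences, in the form with modulus found in \cite{KSY}.

\begin{cor}\label{line}
Let $R$ be an algebra over a local ring $O$ with infinite residue field. Let $A=R[x]$ and let $f\in A$ be monic and non-constant.
\begin{enumerate}
\item $H(A)\to H(A_f)$ is injective.
\item For each $\alpha\in H(A)$ there is a finite flat map $\phi:\Spec A_f\to\Spec A$, of the form $A\to A[u]/(P)$ with $P$ monic, such that $\alpha-\phi_*(\alpha_{A_f})$ comes from $H(R)$.
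\end{enumerate}
\end{cor}
\begin{proof}
Represent $\alpha$ by a cycle $Z$ over $R[u]$. Apply the lemma with $R'=A$ and
\[P_0=(u-x)f(u)^e+1,\qquad P_1=(u-x)(f(u)^e+c),\quad c\in O^\times.\]
Transversality excludes only finitely many residue classes of $c$. Since $A[u]/(P_0)=R[u,1/f(u)]$, we get $\alpha+Z(f^e+c)=\phi_*(\alpha_{A_f})$. This is (ii).

If $Z=\partial W$ over $f\ne0$, choose $c$ in general position for $W$ too. The divisor of $f^e+c$ lies in $\{f\neq0\}$, so $Z(f^e+c)$ is a boundary. Hence $\alpha=0$.
\end{proof}

\begin{cor}\label{section}
Let $A$ be regular local with infinite residue field, $B$ an essentially smooth $A$-algebra and $\epsilon:B\to A$ a section. Let $Z$ be a boundary over $B$ which meets all faces over the section properly. Then $\epsilon^*Z$ is a boundary.
\end{cor}
\begin{proof}
Write $Z=\partial W$. First let $B=A[x_1,\dots,x_d]$, with the zero section. A general linear change of coordinates makes $u=x_d$ transversal to $Z$. For general units $c,c'$ the polynomials $u^e+c$ and $u(u^e+c)+c'$ are transversal to $Z$ and $W$. By the lemma
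\[Z(u)=Z\bigl(u(u^e+c)+c'\bigr)-Z(u^e+c)=0\quad\text{in }H(A[x_1,\dots,x_{d-1}]).\]
Now use induction on $d$.

In general we may shrink $B$ around the section. So assume that $B=C_f$ is standard \'etale over $A[x_1,\dots,x_d]$, with $C$ finite free and $B/(x_1,\dots,x_d)=A$. For large $k$, $[f]^kZ=\partial[f]^kW$ is a boundary over $C$. Its push-forward to the polynomial ring restricts to $[\epsilon(f)]^k\epsilon^*Z$ on the zero section. Since $\epsilon(f)$ is a unit, the first case finishes the proof.
\end{proof}

\begin{defn}\label{good}
An \emph{expression} over $A$ is built from $1$ by sums, differences, restriction and the operators $g$, $d$, $F_r$, $V_r$. It has a value in $\W_m\Omega^n_A$ and a value in $T^n_m(A)$. We say that \emph{$\vartheta_A$ exists} if the vanishing of the first value always implies that of the second. By (W1) this means that part (i) of the main theorem holds for $A$. A regular ring is \emph{good} if both conclusions of that theorem hold for it.
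\end{defn}

\begin{rmk}\label{local}
Fields are good, by \cite{Ru} and \cite[Appendix]{KP21}. The maps $\vartheta$ commute with flat pull-back. If $A\to B$ is flat, $T^n_m(A)\to T^n_m(B)$ is injective for all $n,m$, and $\vartheta_B$ exists, then $\vartheta_A$ exists. By proposition \ref{etale} and (W2), both the existence of $\vartheta_A$ and goodness descend to $A$ from its strict henselizations.
\end{rmk}

The following lemma is the trace argument of \cite{Ru} and \cite{KP21}.

\begin{lem}\label{trace}
Let $\phi:A\to B=A[u]/(P)$, with $P$ monic, be a map of $\Z_{(p)}$-algebras for which $\vartheta_A$ and $\vartheta_B$ exist. Then $\phi_*(\mathrm{im}\,\vartheta_B)\subset\mathrm{im}\,\vartheta_A$.
\end{lem}
\begin{proof}
By lemma \ref{weights} (iii), the image of $\vartheta_B$ is generated from $1$ and $[u]\cdot1$ by operators which commute with $\phi_*$. Moreover $\phi_*(g\cdot1)=\Nm(g)\cdot1$.
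\end{proof}

\section{A Residue Theorem}

Over a field, the inverse of $\vartheta$ is constructed from traces and the residue theorem on curves. Here we take a residue along $t=0$ of a cohomology class. The passage from cycles to Milnor $K$-cohomology with supports is modelled on \cite{RS}.

\begin{thm}\label{regulator}
Let $O$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ with separably closed residue field. For each $\nu\ge1$ there is a homomorphism
\[\theta:T^n_m(O)\longrightarrow M:=\W_m\Omega^n_O/p^\nu\]
such that, for $j\le m$ and $a,b_i\in O^\times$,
\begin{align*}
\theta(V_j[a;b_1,\dots,b_n]_O)&=V_j([a]\dlog[b_1]\cdots\dlog[b_n]),\\
\theta(dV_j[a;b_2,\dots,b_n]_O)&=dV_j([a]\dlog[b_2]\cdots\dlog[b_n]).
\end{align*}
\end{thm}
\begin{proof}
Put $q=n+1$. Let $\sK$ be the Nisnevich sheaf $K^M_q/p^\nu$ on smooth $O$-schemes. All residue fields are infinite. So by \cite[Theorem 0.2]{LM}, in every weight, this sheaf is resolved by its Gersten complex of Milnor $K$-groups of fields modulo $p^\nu$. The usual calculus of these complexes \cite{Ro} gives three facts.
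\begin{enumerate}
\item[(K1)] For $Z$ of pure codimension $q$, the complex $R\Gamma_Z(\sK)$ is the group of codimension $q$ cycles on $Z$ modulo $p^\nu$, placed in degree $q$. This is compatible with flat pull-back and with proper intersection by a smooth divisor $\{f=0\}$. Indeed, restriction to the divisor is multiplication by $\{f\}$ followed by the boundary map.
\item[(K2)] The cohomology of $\sK$ is $\A^1$-invariant.
\item[(K3)] Let $\kappa$ be the inclusion of the complement of a relative simple normal crossing divisor. Then $R\kappa_*\sK=\kappa_*\sK$, and the stalks of this sheaf are generated by symbols in units and equations of the components. This follows from the localization sequence, by induction on the number of components.
\end{enumerate}

\emph{Step 1: a covering of the cube.} Choose a large prime $\ell>\max(p,m)$ and put $b=\lceil\ell/N\rceil$. Then
\begin{equation}\label{ell}
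(b+1)m<\ell\le bN.
\end{equation}
Let $X'_k=\G_m\times\A^k\to X_k$ be given by $z_i=\zeta_i^\ell$. The group $G_k=\mu_\ell^k$ acts on it. Put $Y_k=(\P^1_O)^k\supset\A^k$. Let $L_k\to Y_k$ be the line bundle with fibre coordinate $\xi=t\zeta_I^b$ over the chart with coordinates $1/\zeta_i$ for $i\in I$ and $\zeta_i$ for $i\notin I$. Write $\iota:Y_k\to L_k$ for the zero section and $\kappa:X'_k\to L_k$ for the open immersion. The faces $\zeta_i=0,1$ and the projections extend to $Y_\bullet$ and $L_\bullet$.

Let $\Phi_k$ be the family of closed subsets of $X_k$ satisfying the modulus condition. The preimage in $X'_k$ of a member of $\Phi_k$ has closure disjoint from $Y_k$. Indeed, for a valuation centred on $Y_k$ we have $|t|^N\|z\|\le(|t|\,\|\zeta\|^b)^N=|\xi|^N<1$.

\emph{Step 2: forms with bounded poles.} Let $\sG_k$ be the sheaf on $Y_k$ given on the chart $I$ by $[\zeta_I]^{b+1}\,\W_m\Omega^n/p^\nu$. By lemma \ref{weights} (ii) it is a subsheaf of the direct image from $\A^k$. We claim
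\begin{equation}\label{constant}
R\Gamma(Y_k,\sG_k)^{G_k}=M.
\end{equation}
By (W2) we may use the \v Cech complex of the standard charts, one variable at a time. So we consider
\[\W_m\Omega^n_{B[\zeta]}\oplus[\zeta]^{b+1}\W_m\Omega^n_{B[1/\zeta]}\longrightarrow\W_m\Omega^n_{B[\zeta,1/\zeta]}.\]
An element $\epsilon\in\mu_\ell$ acts in weight $i/j$ by $[\epsilon^{i/j}]$. For $\epsilon\ne1$ the Witt vector $[\epsilon]-1$ is a unit, as its ghost components are. So the invariants are the weights with $\ell\mid i$. By \eqref{ell}, each positive such weight exceeds $b+1$. Hence the invariants of the second summand are exactly the invariant weights $\le0$. On invariants the map is therefore split surjective with kernel $\W_m\Omega^n_B$. This proves \eqref{constant}.

Lemma \ref{steinberg} and \ref{res} give a map
\[\rho:\iota^{-1}\kappa_*\sK\longrightarrow\sG_k,\qquad\beta\mapsto\Res([t]^{-1}\dlog\beta).\]
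It lands in $\sG_k$: by (K3), the form $[t]^{-1}\dlog\beta$ is $[\zeta_I]^{b+1}[\xi]^{-2}$ times a regular form, and the residues with respect to $t$ and $\xi$ agree. By naturality $\rho$ is compatible with $G_k$, faces and projections.

\emph{Step 3: definition of $\theta$.} Let $\sF_k$ be the complex $\rho:\kappa_*\sK\to\iota_*\sG_k$, in degrees $0$ and $1$. Outside $Y_k$ it agrees with $R\kappa_*\sK$. So step 1 gives a map of cubical complexes
\begin{equation}\label{cubical}
R\Gamma_{\Phi_k}(X_k,\sK)\longrightarrow R\Gamma(L_k,\sF_k)^{G_k}.
\end{equation}
Here we use functorial resolutions. Taking invariants is exact because $\ell\ne p$. By (K2) and \eqref{constant} the target is quasi-isomorphic to the constant cubical complex $R\Gamma(L_0,\sF_0)$.

Pass to total complexes modulo degeneracies. This preserves quasi-isomorphisms, since the degenerate part is a natural direct summand. Restricting to admissible supports of codimension $q$ and using (K1), we get a map $T^n_m(O)\to H^1(L_0,\sF_0)$.

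By (K2) and localization, $H^1(X_0,\sK)=0$, and $H^0(X_0,\sK)$ is generated by symbols in $t$ and units of $O$. The map $\rho$ kills these symbols, because $[t]^{-1}\dlog\beta$ has weight $-1$. Hence $H^1(L_0,\sF_0)=M$. This defines $\theta$, up to a sign which we fix below.

\emph{Step 4: values on symbols.} Let $W=\{1-at^j=0\}\subset X_0$. For the supports $W\times\A^k$, the total complex of the source of \eqref{cubical} is $R\Gamma_W(X_0,\sK)$, by (K2). Its $H^1$ injects into $\bigoplus_wK^M_n(k(w))/p^\nu$, where $w$ runs through the generic points of $W$.

The class of a $k(w)$-point $(c_1,\dots,c_n)$ of the cube is $\pm\{c_1,\dots,c_n\}$, with a sign depending only on $n$. To see this, take the point $(c_1,\dots,c_i)$ with a coefficient $\gamma\in K^M_{n-i}(k(w))$. It is the Gersten boundary of $\{(y_i-c_i)/(y_i-1)\}\gamma$ on the line in the $i$-th direction. The cubical boundary of this element is, up to sign, the point $(c_1,\dots,c_{i-1})$ with coefficient $\{c_i\}\gamma$. Now iterate.

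So the two cycles in the theorem give, up to a common sign, the residues along $W$ of
\[\beta_1=\{1-at^j,b_1,\dots,b_n\},\qquad\beta_2=\{1-at^j,1/t,b_2,\dots,b_n\}.\]
Their images in $M$ are $\rho(\beta_1)$ and $\rho(\beta_2)$, again up to a common sign. Put $\omega=[t]^{-1}\dlog[1-at^j]$. By \eqref{resformula}, $\Res\omega=-V_j[a]$. Moreover
\[\Res(\omega\dlog[1/t])=-\Res(d\omega)=-dV_j[a].\]
The forms $\dlog[b_i]$ are closed and fixed by $F_j$. Both formulas follow for a suitable sign of $\theta$.
\end{proof}

\section{Discrete Valuation Rings}

In this section $O$ is a strictly henselian discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\pi$, residue field $k$ and fraction field $K$. It is excellent. By $O'$, $O''$ we denote discrete valuation rings finite over $O$. An integral $O$-scheme is \emph{horizontal} if it is flat, and \emph{vertical} otherwise. A horizontal curve in a proper $O$-scheme is finite over $O$, so it has exactly one closed point.

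A \emph{unit symbol} is a symbol $[s;y_1,\dots,y_n]_{O'}$ whose entries are all units of $O'$. We first show that these generate $T^n_m(O)$. For chains of codimension $n+1$ on $X_n$ we write $Z\equiv Z'$ if they differ by a boundary and a combination of unit symbols. We also use the bracket for the push-forward along any morphism $\Spec O'\to X_n$.

\begin{lem}\label{surface}
Let $\Sigma$ be a normal, integral, projective and flat $O$-scheme of dimension two. Let $P\subset\Sigma$ be a prime divisor and $S\subset P$ a finite non-empty set of closed points. Let $s,y_1,\dots,y_n$ be rational functions on $\Sigma$ which map $P$ birationally to an admissible $Z\subset X_n$. Assume:
\begin{enumerate}
\item The divisors of $s,y_1,\dots,y_n$ are horizontal and meet $P$ only in $S$.
\item For $x\in S$, the maximal ideal of $\sO_{\Sigma,x}$ is generated by an equation $h_x$ of $P$ and an equation $\tau_x$ of a horizontal curve $E_x=\Spec O_x$. Each of $s$, $y_i$, $1-y_i$ is a unit at $x$ times a power of $\tau_x$.
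\end{enumerate}
Let $S'$ be the set of $x\in S$ which map into $X_n$, and let $c_{x,i}$ be the exponent of $\tau_x$ in $y_i$. Then
\[Z\equiv\sum_{x\in S'}\ \sum_{c_{x,i}\ne0}(-1)^{n+i}c_{x,i}\,[s;y_1,\dots,\widehat{y_i},\dots,y_n,h_x]_{O_x}.\]
\end{lem}
\begin{proof}
Let $\Delta$ be the union of the components of the divisors in (i) other than the $E_x$. It is disjoint from $P$ and from the $E_x$. Consider the semi-local ring of $\Sigma$ at the following points: those of $S$, the closed points of $\Delta$, and one closed point outside $P$ on each vertical prime divisor other than $P$. In this ring the ideal of $P$ is principal. By the Chinese remainder theorem it has a generator $h$ such that $h=h_x$ on $E_x$, $h=1$ on $\Delta$, and $s^N(h-1)$ is regular along $\Delta$. The components of $\Div h$ other than $P$ are horizontal, and $s$ and the $y_i$ are units on them.

Let $\Gamma\subset\Sigma\times X_{n+1}$ be the closure of the graph of $(s,y_1,\dots,y_n,h)$. We check that its push-forward to $X_{n+1}$ is admissible.

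There are no points of $\Gamma$ over $\Delta$, nor over $E_x$ for $x\notin S'$. For $x\in S'$ at most one $c_{x,i}$ is nonzero, since $Z$ is in good position. Also $h$ restricts to a uniformizer on $E_x$. Elsewhere $s$ and the $y_i$ are units, so $\Gamma$ meets only the faces $h=0,\infty$, and these intersections embed into $\Sigma$. Hence $\Gamma$ is in good position.

A valuation with $|O|\le1$ and $|s|>1$ is centred on $\Delta$ or on some $E_x$. On $\Delta$ the inequality of lemma \ref{modulus} holds because $s^N(h-1)$ is regular. On $E_x$ it follows from an inequality between the exponents in (ii). That inequality is the modulus condition for $Z$ at the valuation of $P$ at $x$.

The face $h=0,\infty$ contributes $(-1)^{n+1}Z$ and unit symbols to $\partial\Gamma$. The other faces contribute the terms $(-1)^ic_{x,i}[\,\cdots]_{O_x}$.
\end{proof}

\begin{prop}\label{units}
$T^n_m(O)$ is generated by unit symbols, and $\Th^q(O,n;m)=0$ for $q>n$.
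\end{prop}
\begin{proof}
The group $c^{n+1}(O,n-1;m)$ is free on the closed points $Q$ of the special fibre which lie on no proper face. For each $Q$ choose a discrete valuation ring $O_Q$, finite over $O$, with uniformizer $\pi$ and residue field $k(Q)$. Choose lifts $u_0,\dots,u_{n-1}\in O_Q$ of the coordinates $s,y_1,\dots,y_{n-1}$ of $Q$ and put
\[\sigma(Q)=(-1)^n[u_0;u_1,\dots,u_{n-1},\pi]_{O_Q}.\]
Then $\partial\sigma(Q)=Q$. This gives the vanishing for $q=n+1$; for larger $q$ there are no chains. The first assertion follows from two claims about an admissible $Z\subset X_n$ of codimension $n+1$. If $Z$ is horizontal, then $Z\equiv\sigma(\partial Z)$. If $Z$ is vertical, it is congruent to a horizontal chain.

Both use \emph{monomial lifts}. Let $R$ be a regular local ring with parameters $h,\tau$, and let $y\ne0,1$ lie in the fraction field of $R/h$. If $y$ specializes to $1$, write $1-y=\tau^cu$; otherwise write $y=\tau^cu$, with $u$ a unit. Lifting $u$ to $R$ gives a lift of $y$ such that $y$ and $1-y$ are units times powers of $\tau$. The coordinate $s$ is always lifted in the form $\tau^cu$.

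\emph{First case: $Z$ is horizontal.} Let $O'$ be the integral closure of $O$ in the function field of $Z$, with residue field $k'$ and uniformizer $\varpi$. Choose $O''$ with residue field $k'$ and uniformizer $\pi$. If $\partial Z\neq0$, then $\partial Z=(-1)^ic\,[k':k(Q)]\,Q$, where $c$ is the valuation of the only non-unit $y_i$. In this case we take $O''\supset O_Q$.

Embed $D=\Spec(O'\times_{k'}O'')$ into some $\A^r_O$ and let $x$ be its closed point. As $D$ has embedding dimension two, its ideal at $x$ contains $r-1$ members of a regular system of parameters. They define a regular germ of dimension two. Let $\Sigma$ be the normalization of its closure in $\P^r_O$. Lifts $\tau_x$ of $(\varpi,0)$ and $h_x$ of $(0,\pi)$ are parameters at $x$. They cut out $E_x=\Spec O''$ and $P=\Spec O'$.

Lift $s,y_1,\dots,y_n$ monomially. If $\partial Z\ne0$, do this so that the coordinates other than $y_i$ restrict to $u_0,\dots,u_{n-1}$ on $E_x$. Then multiply the lifts by functions congruent to $1$ modulo a high power of $\tau_xh_x$, so that they become units at the generic points of all vertical prime divisors. This is possible by the Chinese remainder theorem. Lemma \ref{surface} with $S=\{x\}$ gives $Z\equiv\sigma(\partial Z)$.

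\emph{Second case: $Z$ is vertical.} Let $C\subset\P^r_k$ be the regular projective model of the curve $Z$. Let $S\subset C$ be the finite non-empty set where $s\in\{0,\infty\}$ or some $y_i\in\{0,1,\infty\}$. For $x\in S$, lift $r-1$ local equations of $C$ to $\P^r_O$. They define a regular local ring $R_x$ with parameters $\pi,\tau_x$ and with $R_x/\pi=\sO_{C,x}$. Lift $s$ and the $y_i$ monomially to $R_x$.

By means of these functions, regard $C$ as a subscheme of $\Pi=\P^r_O\times(\P^1)^{n+1}$, and write $R_x=\sO_{\Pi,x}/(g_{x,1},\dots,g_{x,r+n})$. Take $e$ larger than the absolute values of all exponents which occur. Then
\[W=C\cup\bigcup_{x\in S}\Spec(R_x/\tau_x^e)\]
is a closed subscheme of $\Pi$. Its ideal at $x$ is $I_x=(g_{x,1},\dots,g_{x,r+n},\pi\tau_x^e)$.

Let $B\subset\Pi_k$ be the divisor where one of $s,y_1,\dots,y_n$ is $0$ or $\infty$. It meets $W$ in a finite set. By Serre vanishing we can successively choose hypersurfaces $f_1,\dots,f_{r+n}$ containing $W$, with two properties. First, $f_j\equiv g_{x,j}$ mod $\fm_xI_x$ for all $x\in S$, in a local trivialization. Second, $f_j$ contains no positive-dimensional component of $B\cap V(f_1,\dots,f_{j-1})$.

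Put $V=V(f_1,\dots,f_{r+n})$. Then $B\cap V$ is finite. At $x\in S$ the scheme $V$ is regular with parameters $\pi,\tau_x$, and by Nakayama's lemma $\sO_{V,x}/\pi\tau_x^e=R_x/\pi\tau_x^e$. So $s$, $y_i$ and $1-y_i$ are still units times powers of $\tau_x$ on $V$. Let $\Sigma$ be the normalization of the component of $V$ containing $C$, and $P$ the prime divisor over $C$. The functions $s$ and $y_i$ are morphisms to $\P^1$ and have horizontal divisors. So lemma \ref{surface} applies with $h_x=\pi$, and $Z$ is congruent to a horizontal chain.
\end{proof}

The curves in the next proof are those of \cite{To}.

\begin{lem}\label{relations}
Fix $s\in O'^\times$. Unit symbols over $O'$ with first entry $s$ define a homomorphism $K^M_n(O')\to T^n_m(O)$. If $g\in O'[u]$ is monic of degree $r$ and $c=(-1)^rg(0)$ is a unit, then
\begin{equation}\label{norm}
[s;\dots,u,\dots]_{O'[u]/(g)}=[s;\dots,c,\dots]_{O'},
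\end{equation}
where the other entries are units of $O'$.
\end{lem}
\begin{proof}
The function $h=g(u)/((u-c)(u-1)^{r-1})$ on $\P^1_{O'}$ has a horizontal divisor. It is regular with value $1$ along $u=0$ and $u=\infty$. So the graph of $(s;\dots,u,h,\dots)$ is admissible, and its boundary is \eqref{norm}. Taking $g=(u-a)(u-b)$ gives multilinearity. If $a$ and $1-a$ are units, the graph of $(s;\dots,u,1-u,(u-a)/(u-1),\dots)$ gives the Steinberg relation.
\end{proof}

\begin{thm}\label{dvr}
Every discrete valuation ring of mixed characteristic is good.
\end{thm}
\begin{proof}
By remark \ref{local} it suffices to treat $O$. The vanishing is part of proposition \ref{units}.

\emph{Existence.} As in \cite{Ru}, we verify the axioms of a Witt complex. For unit symbols put
\[[s;y]_{O'}*[s';y']_{O''}=[ss';y,y']_{O'\otimes_OO''}.\]
Multiplication by a fixed unit symbol, on either side, is induced by an operation on all chains: pull back, rescale $s$, insert the coordinates and push forward. This operation commutes with the $g$'s and, up to sign, with $\partial$. By proposition \ref{units} we get a well defined associative $\W_m(O)$-bilinear product on $\bigoplus_nT^n_m(O)$. Put $\lambda(w)=w\cdot1$. Then $\eta=[1;-1]_O$.

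Axioms (ii), (iii) and (v) of \ref{witt} are identities of symbols, read off from the formulas in \ref{ops}. For instance, both sides of (v) are $[a^r;a]_O$. The residue field of $O'$ is infinite, so $K^M_*(O')$ is anticommutative and $\{a,a\}=\{-1,a\}$ (see \cite{NS}, \cite{Ke}). With lemma \ref{relations} this gives anticommutativity and axiom (i). Finally \eqref{norm} gives
\[F_rdV_r[s;y]_{O'}=[s;u,y]_{O'[u]/(u^r-s)}=[s;(-1)^{r-1}s,y]_{O'},\]
which is (iv). Also $T^n_0(O)=0$, since it is a $\W_0(O)$-module. By lemma \ref{restricted}, $\vartheta_O$ exists and is multiplicative. In particular
\[\vartheta([a]\dlog[b_1]\cdots\dlog[b_n])=[a;b_1,\dots,b_n]_O.\]

\emph{Surjectivity.} A unit symbol over $O'$ is the push-forward of an element of $\mathrm{im}\,\vartheta_{O'}$. Let $K'$ be the fraction field of $O'$, and let $K_1$ be the maximal tame extension of $K$ in a Galois closure of $K'$. The degree $[K'K_1:K']$ is prime to $p$, hence invertible in $\W_m(O)$. So we may replace $K'$ by $K'K_1$. Now $K_1/K$ is totally ramified, and $K'/K_1$ is a tower of extensions of degree $p$. Each of these steps has ramification index $p$ or residue degree $p$. So $O'/O$ is a tower of monogenic extensions, and lemma \ref{trace} applies.

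\emph{Injectivity.} Every finitely generated $O$-subalgebra of $\widehat O$ has a retraction to $O$ \cite{Gr}. Hence $\W_m\Omega_O\to\W_m\Omega_{\widehat O}$ is injective, and we may assume $O$ complete. By lemma \ref{restricted} (ii), the forms in theorem \ref{regulator} generate $\W_m\Omega^n_O$. So $\theta\circ\vartheta$ is reduction modulo $p^\nu$.

Suppose $\vartheta(\omega)=0$. Then $\omega$ is divisible by all powers of $p$. It also dies in $\W_m\Omega^n_K=\W_m\Omega^n_O[1/p]$, because $K$ is good. Lemma \ref{torsion} gives $\omega=0$.
\end{proof}

\section{Regular Rings}

We pass first to smooth algebras and then to their filtered colimits. In this section $O$ is either an infinite field, in which case $\pi=0$, or a strictly henselian discrete valuation ring of mixed characteristic with uniformizer $\pi$.

\begin{prop}\label{smooth}
Let $A=O[x_1,\dots,x_d]$ and let $B$ be a localization of an \'etale $A$-algebra. Then $B$ is good, and $\W_m\Omega_B\to\W_m\Omega_{B\otimes_AA_{(\pi)}}$ is injective.
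\end{prop}
\begin{proof}
We treat fields $O$ first, and use induction on $d$. The case $d=0$ is known for $B=A$.

Suppose that an element of a $\W_m(A)$-module dies over $A_{(\pi)}$ and, if $\pi\ne0$, over $A[1/\pi]$. We claim that, after a linear change of coordinates, it dies over $A_f$ for some non-constant $f$ which is monic in $x_d$. Indeed, it dies over $A_g$ for some $g$ which is non-constant modulo $\pi$. We can arrange that a unit multiple of $g$ is congruent modulo $\pi$ to such an $f$. Then $\Spec A_f$ is covered by $\{g\ne0\}$ and $\{\pi\ne0\}$.

Now corollary \ref{line} (i) and lemma \ref{weights} (iv) show that
\[H(A)\to H(A_{(\pi)})\quad\text{and}\quad\W_m\Omega_A\to\W_m\Omega_{A_{(\pi)}}\]
are injective. Here, if $\pi\neq0$, an element of either kernel dies over $A[1/\pi]$ by the field case. By \'etale base change the same holds for $B\to B\otimes_AA_{(\pi)}$. The local rings of $B\otimes_AA_{(\pi)}$ are fields or discrete valuation rings of mixed characteristic. By theorem \ref{dvr} and remark \ref{local}, $\vartheta_B$ exists and is injective, and the vanishing holds for $B$.

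By \'etale base change it remains to show that $\vartheta_A$ is onto. Let $\alpha\in T^n_m(A)$. The claim, applied to the cokernel of $\vartheta_A$, gives a monic $f$ with $\alpha_{A_f}\in\mathrm{im}\,\vartheta_{A_f}$. Let $\phi$ be as in corollary \ref{line} (ii). Then $\phi_*(\alpha_{A_f})$ lies in $\mathrm{im}\,\vartheta_A$ by lemma \ref{trace}, and $\alpha-\phi_*(\alpha_{A_f})$ does by induction.
\end{proof}

The transition maps in Popescu's theorem need not be flat. We therefore descend cycles by means of $K$-theory with supports. For $A$ flat over $O$, the pull-back along a map $B\to A$ from an essentially smooth $O$-algebra means flat pull-back to $A\otimes_OB$, followed by intersection with the section.

\begin{lem}\label{descent}
Let $A$ be a regular local ring which is a filtered colimit of essentially smooth local $O$-algebras $A_i$ along local maps. Then every class in $H(A)$ is represented by the pull-back of a cycle over some $A_i$ which meets all faces over $A$ properly.
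\end{lem}
\begin{proof}
Let $V$ be a closed subset of a face over $A_i$, whose preimage over $A$ has codimension $\ge q$. We first show that the same bound holds over $A_j$ for large $j$.

For $e<q$ consider the constructible set of points of $\Spec A$ over which the fibre of $V$ has codimension $\le e$. It is empty, or it lies in the zero set of a regular sequence $f_1,\dots,f_{q-e}$ in $\fm$. This inclusion already holds over some $A_j$. Let $C$ be a component of the zero set of these $f$'s in $\Spec A_j$, of codimension $c$. The section of $A\otimes_OA_j$ is a regular immersion. So by Krull's theorem the non-empty preimage of $C$ in $\Spec A$ has codimension $\le c$. Thus $c\ge q-e$, and the bound for $V$ follows.

Now let $Z$ be a cycle of codimension $q$ on $X_n$. Adding a degenerate chain, we may assume $\partial Z=0$. The structure sheaves of its components give a class $\kappa\in K_0(X_n\text{ on }|Z|)$. The alternating sum $\partial\kappa$ of its restrictions to the faces has multiplicity zero at all points of codimension $q$. So, as a class with supports, it vanishes outside a closed set $W$ of codimension $\ge q+1$.

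By continuity \cite[3.20]{TT}, the sets $|Z|$ and $W$, an equation as in lemma \ref{modulus} (ii), the class $\kappa$ and this vanishing all descend to some $A_i$. By the first part, so do the codimension bounds. Let $Z_i$ be the codimension $q$ cycle of the descended class. It is admissible.

Forming the codimension $q$ cycle of a class commutes with flat pull-back, and with proper intersection by a regular sequence. Indeed, Koszul Euler characteristics vanish on modules of too small dimension. Hence $\partial Z_i=0$, and $Z_i$ pulls back to $Z$.
\end{proof}

\begin{thm}\label{main}
For every regular ring $A$ the map $\vartheta_A$ exists. If $A$ is locally ind-smooth, then
\[\vartheta:\W_m\Omega^{n-1}_A\stackrel{\simeq}{\longrightarrow}\Th^n(A,n;m)\]
for all $n,m\ge1$, and $\Th^q(A,n;m)=0$ for $q>n$.
\end{thm}
\begin{proof}
By remark \ref{local} we may assume that $A$ is strictly henselian. Then it is flat over a ring $O$ as above, namely a separable closure of the prime field or the strict henselization of $\Z_{(p)}$.

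Write $A=P/I$ with $P$ a polynomial ring over $O$. Take an expression which vanishes in $\W_m\Omega_A$ and lift it to $P$. By (W1) we can make the lift vanish in $\W_m\Omega_P$, by adding terms which contain an operator $g\in1+TI[T]$. Such terms give the zero chain over $A$. The corrected lift already vanishes over a polynomial ring in finitely many variables. Its chain is a boundary there, by proposition \ref{smooth}. This chain is a combination of symbols, and symbols commute with pull-back to $A$. By corollary \ref{section} the original expression gives a boundary over $A$. So $\vartheta_A$ exists.

Now let $A$ be locally ind-smooth. We can choose $O$ so that $O\to A$ is a regular local homomorphism. By \cite{Po}, $A=\varinjlim A_i$ as in lemma \ref{descent}. The $A_i$ are good by proposition \ref{smooth}. A class in $H(A)$ is the pull-back of a cycle $Z_i$ over some $A_i$. If $q>n$, then $Z_i$ is a boundary. If $q=n$, it differs from the chain of an expression by a boundary. Corollary \ref{section} gives the vanishing and the surjectivity of $\vartheta_A$.

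Finally $\W_m\Omega_A\to\W_m\Omega_{A_{(\pi)}}$ is the colimit of the corresponding maps for the $A_i$, so it is injective. The ring $A_{(\pi)}$ is a field or a discrete valuation ring of mixed characteristic, hence good. So $\vartheta_A$ is injective.
\end{proof}

\begin{cor}
\begin{enumerate}
\item $\Th^2(\Z,2;m)\cong\bigoplus_{r\le m}\Z/r$, where the $r$-th summand is generated by the cycle $\{t^r=1,\ y_1=1/t\}$. For $n\ge3$ we have $\Th^n(\Z,n;m)=0$.
\item For a number field $F$, the order of $\Th^2(\sO_F,2;1)\cong\Omega^1_{\sO_F/\Z}$ is the absolute value of the discriminant of $F$.
\item A finite flat map $\phi:A\to B$ of locally ind-smooth regular rings has a trace $\W_m\Omega_B\to\W_m\Omega_A$. It is transitive and $\W_m\Omega_A$-linear, commutes with $d$, $F_r$, $V_r$ and restriction, and is the norm of power series in degree $0$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) follows from (W3). Part (ii) holds because $\Omega^1_{\sO_F/\Z}$ is isomorphic to $\sO_F$ modulo the different. For (iii) take $\vartheta^{-1}\phi_*\vartheta$ and use \ref{ops}.
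\end{proof}

\begin{rmk}\label{open}
Let $A$ be any regular ring. By proposition \ref{etale}, the kernel and cokernel of $\vartheta_A$ vanish after localization at each prime where $A$ is locally ind-smooth, in particular at all primes of height at most one. We have neither a proof of bijectivity nor a counterexample for the remaining ramified local rings, such as $\Z_p[[x,y]]/(xy-p)$. The reduction to height one in proposition \ref{smooth} cannot work for all of them, since their differential forms can have torsion supported at the closed point.
\end{rmk}

\end{document}
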